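\documentclass[12pt]{amsart}
\usepackage[a4paper,scale=.84,centering]{geometry}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{model}{Model}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[A L\'evy--It\^o decomposition for continuum trees]{Non-binary splitting trees and a L\'evy--It\^o decomposition for continuum random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G51, 60J80, 05C05, 60G55}

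\begin{document}
\begin{abstract}
When a random ordered tree is explored from left to right, what remains at a given time is a collection of subtrees grafted along the current ancestral line. We say that the tree has the splitting property if, given the heights at which they are grafted, these subtrees are independent copies of the tree. We determine all continuum trees of finite mass with this property. Nothing is assumed about compactness, the degrees of branch points or the law of the grafting heights. The contour of such a tree is always built from a spectrally positive L\'evy process, as the sum of three terms: a multiple of the height process, a pure-jump subordinator run along ancestral lines, and a sum of random monotone functions attached to the jumps. This gives a bijection with an explicit set of characteristics. L\'evy trees and the binary splitting trees with infinite variation of Lambert and Uribe Bravo are two special cases. We deduce a description of non-binary splitting trees, a new characterization of L\'evy trees, and the list of all self-similar splitting trees.
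\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Our starting point is the general branching process of Crump, Mode and Jagers (CMJ).
\begin{model}\label{cmj}
Every individual receives a finite list of ages and has one child at each of them. The lists of different individuals are independent and identically distributed.
\end{model}
Draw the genealogy with time on the vertical axis and explore it depth first, visiting the children of each individual from the youngest to the eldest. At any step, the part still to be visited consists of subtrees grafted on the current ancestral line. The dates at which they are grafted may have a complicated law. Given these dates, however, the subtrees are independent copies of the whole tree. We ask which continuum trees share this property.

Two families of examples have been studied in depth. The L\'evy trees of \cite{LGLJ98,DLG02} describe populations with Markovian reproduction. Weill \cite{Wei07} characterized them among compact trees by a branching property at fixed heights, which generally fails in Model \ref{cmj}. The splitting trees of \cite{Lam10} describe individuals with arbitrary lifetimes who give birth one at a time at a constant rate. Lambert and Uribe Bravo \cite{LUB18} constructed their continuum version within the class of totally ordered measured (TOM) trees. They proved that the contour is a spectrally positive L\'evy process if the tree is binary, the subtrees to the right of an ancestral line form a homogeneous Poisson process, and the mass on ancestral lines is proportional to length. They left open the description of non-binary splitting trees.

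Other objects belong to neither family. Schertzer and Simatos \cite{SS18,SS19} found several regimes for large CMJ forests, including non-compact ones in which birth dates are obtained by randomly stretching the genealogy. In \cite{SSS23}, following \cite{CK14}, the nodes of a stable tree are blown up into random metric spaces. Our aims are:
\begin{enumerate}
\item to state the property of Model \ref{cmj} for continuum trees, with no Poisson or Markov assumption;
\item to show that this property alone produces a L\'evy process;
\item to parametrize all the trees that have it.
\end{enumerate}

\subsection{Statement of the results}
We handle trees through their contours. Since compactness is not assumed, c\`adl\`ag functions will not suffice.
\begin{definition}
A \textbf{contour} of \textbf{mass} $\zeta=\zeta(f)\in(0,\infty)$ is a measurable function $f:[0,\zeta)\to[0,\infty]$, finite almost everywhere, such that for every $t$
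\[
f(t)=\lim_{u\downarrow t}m_f(t,u),\qquad\text{where}\qquad m_f(t,u)=\essinf_{[t,u]}f .
\]
It is a \textbf{continuum tree} if, for almost every $t$, we have $m_f(s,t)<f(t)$ and $m_f(t,u)<f(t)$ whenever $s<t<u$.
\end{definition}
A contour is determined by its values almost everywhere. The set $\C$ of continuum trees carries the $\sigma$-field generated by $\zeta$ and the variables $m_f(s,t)$. The pseudo-distance $f(s)+f(t)-2\inf_{[s,t]}f$, between times at which $f$ is finite, spans a real tree rooted at height zero. This tree inherits an order and a mass measure from $[0,\zeta)$. The last condition of the definition says that the mass measure is diffuse and carried by the leaves, as in \cite{Ald93}. An element of $\C$ codes a compact TOM tree when it is c\`adl\`ag, has no negative jumps and tends to $0$ at $\zeta$; every compact TOM tree has a contour of this kind \cite{Duq08}, \cite[Theorem 1]{LUB18}.

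For $t<\zeta$, let
\[
O_t=\{u\in(t,\zeta):\ m_f(u-\delta,u+\delta)>m_f(t,u)\text{ for some }\delta>0\}.
\]
This set is open, and $m_f(t,\cdot)$ takes a constant value $x$ on each of its components $(g,d)$; see Lemma \ref{deterministic}. The contour $f(g+\cdot)-x$, of mass $d-g$, is called a \textbf{right subtree} at time $t$, and $x$ is its \textbf{height}. Right subtrees are ordered as their intervals are.

\begin{definition}
A measure $\kappa$ on $\C$ has the \textbf{splitting property} if:
\begin{description}
\item[Sp1] $v(t)=\kappa(\zeta>t)$ is finite for every $t>0$.
\item[Sp2] Let $t,\eps>0$ with $v(t),v(\eps)>0$. Under $\kappa(\,\cdot\mid\zeta>t)$, list in order the right subtrees at time $t$ of mass greater than $\eps$. Given their number and their heights, they are independent with law $\kappa(\,\cdot\mid\zeta>\eps)$.
\end{description}
\end{definition}
The property used in \cite{LUB18} requires a Poisson measure with intensity $\leb\otimes\kappa$ on $[0,f(t)]$. For trees whose root has degree one, it implies \textbf{Sp2}. Here the heights are free: they may depend on one another and on the part already explored, and they may coincide.

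We now describe the trees that will appear. A \textbf{life} is a non-decreasing left-continuous function $A:(0,\Delta]\to[0,\infty]$, finite on $(0,\Delta)$, where $\Delta=\Delta(A)\in(0,\infty)$. We set $A(z)=0$ for $z\le0$. One should think of an individual with an amount $\Delta$ of children, the child of rank $z$ being born at age $A(z)$.

\begin{definition}
Let $\alpha,\beta,c\ge0$, let $\Pi$ be a measure on lives and let $\Lambda$ be a measure on $(0,\infty)$. Define a measure $M$ on $(0,\infty)$ by
\[
M(B)=\Lambda(B)+\int\Pi(dA)\int_0^{\Delta}\mathbf 1_B(A(z))\,dz .
\]
We call $\chi=(\alpha,\beta,\Pi,c,\Lambda)$ a set of \textbf{characteristics} if:
\begin{description}
\item[Ch1] $\int(\Delta\wedge\Delta^2)\,d\Pi<\infty$, and either $\beta>0$ or $\int\Delta\,d\Pi=\infty$;
\item[Ch2] $\int(1\wedge w)\,M(dw)<\infty$;
\item[Ch3] either $c>0$ or $M$ is infinite.
\end{description}
\end{definition}
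Given $\chi$, let $X$ be the spectrally positive L\'evy process with $\mathbb E e^{-qX_t}=e^{t\Psi(q)}$, where
\[
\Psi(q)=\alpha q+\beta q^2+\int\big(e^{-q\Delta}-1+q\Delta\big)\,\Pi(dA).
\]
We realize its jumps as $\Delta(A_u)$, where the pairs $(u,A_u)$ form a Poisson measure with intensity $\leb\otimes\Pi$ independent of the Gaussian part. We call $X$ together with the lives $A_u$ the \textbf{marked path}. Write $I_{s,t}=\inf_{[s,t]}X$ and $I_t=I_{0,t}$, and let $H$ be the height process of $X$, which codes the $\Psi$-L\'evy tree. Given the marked path, run a subordinator with drift $c$ and L\'evy measure $\Lambda$ along the ancestral lines of this tree, independently on distinct branches. Let $K_t$ be its value at the end of the line of $t$, which has length $H_t$. Section \ref{LKsection} gives the construction; when $\Lambda=0$, simply $K=cH$. Finally, set
\begin{equation}\label{main}
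h_t=K_t+\sum_{0<u\le t}A_u\big(I_{u,t}-X_{u-}\big).
\end{equation}

\begin{theorem}\label{mainthm}
Let $\chi$ be a set of characteristics. On each excursion interval of $X-I$, the process $h$ agrees almost everywhere with a continuum tree. Indexed by the local time $-I$, these trees form a Poisson point process, whose intensity $\kappa_\chi$ has the splitting property.

Conversely, every non-zero measure on continuum trees with the splitting property equals $\kappa_\chi$ for a unique set of characteristics $\chi$.
\end{theorem}

If all lives vanish, $\Lambda=0$ and $c=1$, then $h=H$ and we obtain the L\'evy trees, including the non-compact ones (for which see \cite{DW26}). If $A(z)=z$, $\Lambda=0$ and $c=\beta$, then $h=X-I$ and we obtain the (sub)critical trees with infinite variation of \cite{LUB18}. The parameters $c$, $\Lambda$ and $\Pi$ can be read as the three kinds of stretching anticipated in \cite{SS18}: deterministic, independent of the genealogy, and correlated with it. Theorem \ref{mainthm} shows that the splitting property allows no other kind.

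The next result describes non-binary splitting trees and characterizes L\'evy trees, together with their order and mass measure.
\begin{corollary}\label{shape}
Let $\kappa=\kappa_\chi$.
\begin{enumerate}
\item $\kappa$ is carried by binary trees if and only if $\Pi$-almost every life is strictly increasing on $(0,\Delta)$.
\item If $\kappa$ is carried by compact TOM trees, then $\Lambda=0$ and $\Pi$-almost every life is continuous on $(-\infty,\Delta)$. Conversely, $\kappa$ is carried by compact TOM trees if $\Lambda=0$, the lives are Lipschitz on $(-\infty,\Delta]$ with a common constant, and either $c=0$ or $\int^\infty dq/\Psi(q)<\infty$.
\item If $\kappa$ is carried by continuous contours, then it is the law of the $\Psi$-L\'evy tree with distances multiplied by $c$.
\end{enumerate}
\end{corollary}
For example, take $\beta=c=0$, $\Lambda=0$ and $A(z)=\min(z,\Delta/2)$. Each individual then has half of her children at a constant rate and the other half when she dies. The result is a compact TOM tree with the splitting property which is neither binary nor a L\'evy tree.

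Say that $\kappa$ is \textbf{self-similar} with index $\gamma>0$ if, for every $b>0$, its image under $f\mapsto b^\gamma f(\cdot/b)$ is a multiple of $\kappa$.
\begin{corollary}\label{selfsimilar}
The measure $\kappa_\chi$ is self-similar with index $\gamma$ if and only if $\Psi(q)$ is a multiple of $q^p$ for some $p\in(1,2]$ and, with $\theta=(p-1)/(p\gamma)$, one of the following holds.
\begin{enumerate}
\item $\theta=1$, $c>0$, $\Lambda=0$ and all lives vanish. This is the stable tree.
\item $\theta<1$, $c=0$ and $\Lambda(dw)=k\,w^{-1-\theta}dw$ with $k\ge0$. When $p<2$, moreover, given $\Delta$ we have $A(z)=\Delta^{p\gamma}B(z/\Delta)$, where the law of $B$ does not depend on $\Delta$ and $\int_0^1\mathbb E[B(z)^\theta]\,dz<\infty$. At least one of $\Lambda$ and the lives is non-zero.
\end{enumerate}
\end{corollary}
The range $p\gamma>p-1$ is the one considered in \cite{SSS23}. At the critical exponent $p\gamma=p-1$, the stable tree is the only self-similar splitting tree.

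Some matters are not treated here. Our trees have finite mass, which leaves out the supercritical trees of \cite{LUB18}. Their mass sits on the leaves, which leaves out the case of finite variation. We give no exact criterion for compactness and prove no limit theorem.

\subsection{Organization}
Every tree of Theorem \ref{mainthm} is obtained from the binary tree coded by $X-I$ by changing its length measure. Section \ref{lengthsection} introduces these random length measures and shows that they yield the splitting property. Section \ref{conversesection} goes the other way and extracts a L\'evy process and a length measure from $\kappa$. Section \ref{LKsection} classifies the length measures, and Section \ref{proofsection} assembles the proofs. The deterministic facts about contours are in Appendix \ref{appendix}.

Several ideas come from earlier work. The passage from a one-time property to a Markov property by induction follows \cite{LUB18}. Lemma \ref{cox} is an ordered version of Mecke's thinning characterization of Cox processes \cite{Mec68}. Reading an ancestral line from the ladder process of the time-reversed path is the method of \cite{LGLJ98,DLG02}, and it was applied to Model \ref{cmj} in \cite{SS18}. Subordinators were run along trees in \cite{BLGLJ97}, and sums over jumps like the one in \eqref{main} define the distances in \cite{CK14,SSS23}.

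\section{Length processes and the trees they code}\label{lengthsection}
In this section $X$ is a spectrally positive L\'evy process of infinite variation which does not drift to $+\infty$. We use the following standard facts; see \cite[Ch.~VI--VII]{Ber96} and \cite[\S1.1]{DLG02}. The origin is regular for both half-lines, so $I_t<\min(0,X_t)$ almost surely for each $t>0$. The passage times $T_y=\inf\{t:X_t<-y\}$ form a strictly increasing subordinator without drift, whose inverse is $-I$. The intervals $(T_{y-},T_y)$ are the excursion intervals of $X-I$, and $X-I$ is bounded away from zero on their compact subintervals. We call $y$ the \textbf{label} of the excursion. Let $\D$ be the set of non-negative dyadic rationals.

\begin{definition}
A \textbf{length process} over $X$ is a family $(\lambda_t)_{t\in\D}$ of random finite measures on $\R$ such that $\lambda_t$ is carried by $[I_t,X_t)$ and
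\begin{equation}\label{consistent}
\lambda_s=\lambda_t\quad\text{on }(-\infty,I_{s,t}),\qquad s\le t .
\end{equation}
\end{definition}
The interval $[I_t,X_t)$ represents the ancestral line of $t$ in the tree coded by $X-I$. Thus \eqref{consistent} says that the $\lambda_t$ are restrictions of a single measure on that tree.

For real $t\ge0$, let $\lambda_t$ be the measure on $(-\infty,X_t)$ which agrees with $\lambda_r$ on $(-\infty,I_{t,r})$ for every $r\in\D$ with $r>t$. It is well defined by \eqref{consistent} and the right-continuity of $X$. It is carried by $[I_t,X_t)$, and \eqref{consistent} now holds for all real $s\le t$. Put $h_t=\lambda_t(\R)\in[0,\infty]$.

The \textbf{shifted pair} $(X^s,\lambda^s)$ is defined as follows: $X^s_t=X_{s+t}-X_s$, and $\lambda^s_t$ is the restriction of $\lambda_{s+t}$ to $[I_{s,s+t},\infty)$, translated by $-X_s$. It again satisfies \eqref{consistent}, and
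\begin{equation}\label{flow}
\lambda_{s+t}=\lambda_s|_{(-\infty,I_{s,s+t})}+\lambda^s_t(\,\cdot-X_s).
\end{equation}
A superscript $s$ will mark any object built from the shifted pair. Let $\G_t$ be generated by $X$ on $[0,t]$ and by $\lambda_r$ for $r\in\D\cap[0,t]$. Stopping times refer to $(\G_{t+})$.

\begin{definition}
A length process is \textbf{homogeneous} if, for every $s\in\D$, the pair $(X^s,\lambda^s)$ is independent of $\G_s$ and has the law of $(X,\lambda)$. It is \textbf{proper} if, for every positive $t\in\D$, almost surely $\lambda_t$ charges $(X_t-\eps,X_t)$ and $[I_t,I_t+\eps)$ for all $\eps>0$.
\end{definition}

\begin{lemma}\label{strongmarkov}
Let $\lambda$ be homogeneous and let $R$ be a finite stopping time. Then $(X^R,\lambda^R)$ is independent of $\G_{R+}$ and has the law of $(X,\lambda)$. Moreover $h_t<\infty$ almost surely for each $t$, and $h_t\to0$ in probability as $t\downarrow0$.
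\end{lemma}
\begin{proof}
The first claim holds for $R_n=2^{-n}\lfloor2^nR+1\rfloor$, which decreases to $R$. Fix a positive $t\in\D$ and a continuous $\varphi$ with compact support in $(0,\infty)$. Then
\[
\int\varphi(X^{R_n}_t-z)\,\lambda^{R_n}_t(dz)=\int_{[I_{R_n,R_n+t},\infty)}\varphi(X_{R_n+t}-z)\,\lambda_{R_n+t}(dz).
\]
Almost surely $I_{R,R+t}<\min(X_R,X_{R+t})$, so $I_{R_n,R_n+t}=I_{R,R+t}$ for large $n$. For large $n$, \eqref{consistent} also lets us replace $\lambda_{R_n+t}$ by $\lambda_{R+t}$ on the support of the integrand. The integral therefore converges to its analogue for $R$. These integrals and $X$ determine the pair, and the first claim follows.

In particular, if $t<r\in\D$, then $\lambda_t$ has the law of $\lambda_t^{r-t}$, which is a translate of the restriction of $\lambda_r$ to $[I_{r-t,r},X_r)$. This measure is finite, and for fixed $r$ its mass tends to $0$ with $t$.
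\end{proof}
The last argument also shows that the event that $\lambda_t$ charges every interval $(X_t-\eps,X_t)$ has the same probability for all real $t>0$.

\begin{proposition}\label{synthesis}
Let $\lambda$ be homogeneous and proper. On the excursion interval with label $y$, the process $h$ agrees almost everywhere with a continuum tree $f_y$. The pairs $(y,f_y)$ form a Poisson measure with intensity $\leb\otimes\kappa$, where $\kappa\ne0$ has the splitting property.

If $R$ is a stopping time lying in an excursion interval, then the right subtrees at time $R$ of the tree being explored are the trees $f^R_y$ with $y<X_R-I_R$. The height of $f^R_y$ is $\lambda_R((-\infty,X_R-y))$.
\end{proposition}
\begin{proof}
Write $m(s,t)=\essinf_{[s,t]}h$. By \eqref{consistent}, $h\ge\lambda_t((-\infty,I_{t,t+\delta}))$ on $[t,t+\delta]$. Hence $\lim_{\delta\downarrow0}m(t,t+\delta)\ge h_t$ for every $t$, and Lemma \ref{deterministic}(1) gives equality almost everywhere. This defines the contours $f_y$. Next, almost surely:
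\begin{enumerate}
\item[(a)] $m(s,t)>0$ whenever $[s,t]$ is contained in an excursion interval;
\item[(b)] $m(T_y,T_y+\delta)=0$ for all rational $y\ge0$ and all $\delta>0$.
\end{enumerate}
For (a), pick $r\in\D\cap[s,t]$. On $[s,t]$ we have $h\ge\lambda_r((-\infty,I_{s,t}))$, which is positive because $I_{s,t}>I_r$ and $\lambda$ is proper. For (b), note that $\lambda_{T_y}=0$, so $h_{T_y+\cdot}=h^{T_y}$, and apply Lemma \ref{strongmarkov}. The same regeneration at the times $T_y$ shows that the pairs $(y,f_y)$ form a Poisson measure with an intensity $\leb\otimes\kappa$. The masses are the jumps of $T$, so $\kappa$ is non-zero and satisfies \textbf{Sp1}.

We turn to the right subtrees. Put $G(y)=\lambda_R((-\infty,X_R-y))$ and $L_u=X_R-I_{R,R+u}$. By \eqref{flow},
\[
h_{R+u}=G(L_u)+h^R_u .
\]
The function $G$ is non-increasing and independent of the shifted pair. It is therefore almost surely continuous at the label of every excursion of $X^R$. By (b) for the shifted pair, $h$ has essential infimum at most $G(y)$ on every right neighborhood of $R+T^R_y$, for rational $y$. Consequently
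\begin{equation}\label{runninginf}
G(L_u)\le m(R,R+u)\le G(L_u-),\qquad u>0 .
\end{equation}
If $u$ lies in the excursion interval of $X^R$ with label $y$, then $m(R,R+u)=G(y)$, and (a) shows that $R+u\in O_R$. Otherwise, either $L$ increases immediately after $u$, or $u$ is the left end of an excursion interval. In both cases there are rationals $y_n$ with $T^R_{y_n}\to u$ and $\limsup G(y_n)\le G(L_u)$. The essential infimum of $h$ on any neighborhood of $R+u$ is then at most $m(R,R+u)$, so $R+u\notin O_R$. This proves the last assertion.

Let $R$ be the time at which the first excursion longer than $t$ reaches age $t$. The corresponding tree has law $\kappa(\,\cdot\mid\zeta>t)$. The Poisson measure of the pairs $(y,f_y^R)$ is independent of $G$ and of $X_R-I_R$. This gives \textbf{Sp2}.

Finally, fix $t>0$. With $R=t$, \eqref{runninginf} and properness give $m(t,t+u)<h_t$ for all $u>0$. With $R=s\in\D$ and $s<t$, we get $m(s,t)=h_t-h^s_{t-s}<h_t$. By Fubini's theorem the $f_y$ are continuum trees.
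\end{proof}

\section{From the splitting property to a L\'evy process}\label{conversesection}
Throughout this section, $\kappa$ is a non-zero measure on $\C$ with the splitting property. We first show that the Poisson structure, which was not assumed, is automatic.

\begin{lemma}\label{cox}
The measure $\kappa$ is infinite and $\int(1\wedge\zeta)\,d\kappa<\infty$. Let $v(t)>0$. Under $\kappa(\,\cdot\mid\zeta>t)$ there are a variable $Y\in(0,\infty)$, a non-increasing right-continuous function $G:(0,Y)\to[0,\infty)$, and an increasing labelling of the right subtrees at time $t$ by points of $(0,Y)$, with the following properties.
\begin{enumerate}
\item Given $(Y,G)$, the labelled subtrees form a Poisson measure on $(0,Y)\times\C$ with intensity $\leb\otimes\kappa$.
\item The subtree with label $y$ has height $G(y)$.
\item The label of a subtree is $\lim_{\eps\downarrow0}n_\eps/v(\eps)$, where $n_\eps$ is the number of right subtrees of mass greater than $\eps$ that precede it.
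\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_\eps\le\zeta/\eps$ be the number of right subtrees of mass greater than $\eps$. If $\eps'<\eps$, then given $N_{\eps'}$ the variable $N_\eps$ is binomial with parameters $N_{\eps'}$ and $v(\eps)/v(\eps')$. If $\kappa$ were finite, it would follow that there are only finitely many right subtrees. By Lemma \ref{deterministic}(2), one of their intervals would start at $t$, so that $m_f(t,u)=f(t)$ for $u$ close to $t$. Since $t$ is arbitrary, this contradicts the definition of $\C$. Thus $v_n=v(1/n)\to\infty$.

List the right subtrees of mass greater than $1/n$. Let $G_n(y)$ be the height of the $\lceil yv_n\rceil$-th one, or $-1$ if there is none. By \textbf{Sp2}, the list can be extended to an infinite i.i.d.\ sequence with law $\kappa(\,\cdot\mid\zeta>1/n)$, independent of $G_n$. Non-increasing functions from $(0,\infty)$ to $[-1,\infty]$ form a compact space for convergence at continuity points. Along a subsequence, $G_n$ therefore converges in law to some $G$, which we take right-continuous. Let $Y=\sup\{y:G(y)\ge0\}$, with $\sup\emptyset=0$.

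Fix $\eps$ with $v(\eps)>0$. In the extended list, the ranks of the trees of mass greater than $\eps$ form a Bernoulli process with parameter $v(\eps)/v_n$, independent of $G_n$. Divided by $v_n$, they converge in law to a Poisson process $y_1<y_2<\cdots$ of rate $v(\eps)$, independent of $G$. The trees at these ranks are i.i.d.\ with law $\kappa(\,\cdot\mid\zeta>\eps)$, independently of the ranks and of $G_n$. The $y_j$ are almost surely continuity points of $G$. Now the list of right subtrees of mass greater than $\eps$, with their heights, does not depend on $n$. Its law is therefore that of the list $(G(y_j),f_j)_{y_j<Y}$, where the $(y_j,f_j)$ are the atoms of mass greater than $\eps$ of a Poisson measure with intensity $\leb\otimes\kappa$ independent of $G$.

This holds for every $\eps$, so the whole ordered family has the law described in (1) and (2). There is at least one right subtree, $N_\eps$ is finite and heights are finite. Hence $0<Y<\infty$ and $G$ is finite on $(0,Y)$. The total mass is finite, so $\int(1\wedge\zeta)\,d\kappa<\infty$. The law of large numbers for Poisson processes gives (3). It shows that the labels, $Y$ and $G$ are measurable functions of the family of right subtrees, and so are defined on the original space.
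\end{proof}

\begin{proposition}\label{analysis}
There are a L\'evy process $X$ as in Section \ref{lengthsection} and a homogeneous length process $\lambda$ over $X$ such that the labelled excursions of $h$ agree almost everywhere with the atoms of a Poisson measure with intensity $\leb\otimes\kappa$. For every $t>0$, almost surely $\lambda_t$ charges $(X_t-\eps,X_t)$ for all $\eps>0$.

If $\kappa$ is the measure that Proposition \ref{synthesis} attaches to some pair, then $(X,\lambda)$ has the law of that pair.
\end{proposition}
\begin{proof}
\emph{Step 1: the waiting trees.} Let $\F=\sum\delta_{(y,f_y)}$ be a Poisson measure on $(0,\infty)\times\C$ with intensity $\leb\otimes\kappa$; we call it a forest. By Lemma \ref{cox}, $T_y=\sum_{y'\le y}\zeta(f_{y'})$ is a strictly increasing subordinator without drift. Let $L$ be its continuous inverse. We explore $f_y$ during $(T_{y-},T_y)$, and set $F(t)=f_y(t-T_{y-})$ there. By Kesten's theorem \cite[\S III.2]{Ber96}, a fixed $t>0$ almost surely lies in the interval with $y=L_t$.

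Let $(Y_t,G_t)$ be given by Lemma \ref{cox} for the tree $f_{L_t}$ at time $t-T_{L_t-}$, and put
\[
X_t=Y_t-L_t .
\]
The \emph{waiting trees} at time $t$ are the right subtrees of $f_{L_t}$ at that time, followed by the trees $f_y$ with $y>L_t$. To the right subtree with label $y$ we give the \emph{level} $X_t-y$. To $f_y$ we give the level $-y$ and the height $0$. Let $\lambda_t$ be the measure on $[-L_t,X_t)$ defined by
\[
\lambda_t((-\infty,z))=G_t(X_t-z),\qquad -L_t<z<X_t .
\]
A waiting tree of level $z$ then has height $\lambda_t((-\infty,z))$. By Lemma \ref{deterministic}(2), $\lambda_t(\R)=F(t)$. Put $W_t=(L_t,X_t,\lambda_t)$, and let $\F^t$ be the point measure of the waiting trees, a tree of level $z$ being given the label $X_t-z$.

We claim that
\begin{equation}\label{onetime}
\F^t\text{ is independent of }W_t\text{ and has the law of }\F .
\end{equation}
Indeed, by the Mecke formula for Poisson measures, we may compute the joint law by integrating $dy\,\kappa(df)$ over the label $y$ and the value $f$ of the current tree, on the event $T_y<t<T_y+\zeta(f)$. The atoms with labels greater than $y$ form an independent forest. Given $T_y$ and $(Y_t,G_t)$, Lemma \ref{cox} says that the right subtrees of $f$ are Poisson on $(0,Y_t)$. The concatenation of these two Poisson measures is a forest, which proves \eqref{onetime}.

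\emph{Step 2: independent increments.} Fix $0<s<t$, and mark with a superscript $s$ the objects built from $\F^s$. By Lemma \ref{deterministic}(2), exploring $\F$ after time $s$ amounts to exploring $\F^s$ from time $0$. By Lemma \ref{deterministic}(3), the trees waiting in $\F$ at time $t$ are those waiting in $\F^s$ at time $t-s$, in the same order. By \eqref{onetime} and the law of large numbers, the difference between the levels of two waiting trees is the limit of the number of waiting trees of mass greater than $\eps$ between them, divided by $v(\eps)$. Levels in the two forests therefore differ by a constant. Looking at $f_y$ for large $y$, we see that this constant is $X_s$. Hence
\[
X_t=X_s+X^s_{t-s}\qquad\text{and}\qquad \F^t=(\F^s)^{t-s}.
\]
The tree of $\F^s$ explored at time $t-s$ had level $J=X_s-L^s_{t-s}$ at time $s$. Compare heights by means of Lemma \ref{deterministic}(3), along the dense set of levels of waiting trees. We obtain
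\begin{equation}\label{preflow}
\lambda_t=\lambda_s|_{(-\infty,J)}+\lambda^s_{t-s}(\,\cdot-X_s),\qquad L_t=\max(L_s,-J).
\end{equation}
Thus $W_t$ is a function of $W_s$ and $W^s_{t-s}$.

Let $t_1<\dots<t_n$. The variables $W^{t_1}_{t_2-t_1},\dots,W^{t_{n-1}}_{t_n-t_{n-1}}$ and $\F^{t_n}$ are functions of $\F^{t_1}$. By \eqref{onetime} and induction on $n$, they are independent of one another and of $W_{t_1}$. Therefore
\begin{equation}\label{past}
\F^t\text{ is independent of }(W_s)_{s\le t}.
\end{equation}
In particular $X$, with $X_0=0$, has stationary independent increments. By \eqref{preflow}, the mass of $\lambda_t$ is stochastically increasing in $t$. It is almost surely finite for almost every $t$, and hence for every $t$.

\emph{Step 3: the infimum of $X$.} Fix $y\ge0$ and let $R_n=2^{-n}\lfloor2^nT_y+1\rfloor$. Since $\{T_y<t\}=\{L_t>y\}$, property \eqref{past} shows that $\F^{R_n}$ is a forest independent of $Y_{R_n}$. The time left in the current tree is
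\[
T^{R_n}_{Y_{R_n}}=T_{L_{R_n}}-R_n ,
\]
and it tends to $0$ because $L$ is continuous and $T$ is right-continuous. Since $T_\delta>0$ for every $\delta>0$, it follows that $Y_{R_n}\to0$ in probability. Thus $X_{R_n}\to-y$ in probability. The same argument with $y=0$, and with any deterministic sequence decreasing to $0$ in place of $R_n$, shows that $X$ is continuous in probability. We replace it by its c\`adl\`ag version, which is a L\'evy process.

We now have $X\ge-L$ everywhere and $X_{T_y}=-y$ for rational $y$. Hence $I=-L$. As $I$ is continuous, $X$ has no negative jumps. As $I_t\to-\infty$, it does not drift to $+\infty$. Its passage times form the driftless subordinator $T$, whose Laplace exponent is the inverse of $\Psi$. So $\Psi(q)/q\to\infty$ and $X$ has infinite variation.

\emph{Step 4: conclusion.} Step 3 applied to $\F^s$ gives $J=I_{s,t}$. Then \eqref{preflow} is \eqref{flow}, and \eqref{past} shows that $(\lambda_t)_{t\in\D}$ is a homogeneous length process. For fixed real $t$, \eqref{preflow} also shows that $\lambda_t$ almost surely equals the extension defined in Section \ref{lengthsection}. Thus $h_t=F(t)$ almost surely for each $t$, and $h=F$ almost everywhere by Fubini's theorem.

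Since $\kappa$ is carried by $\C$, for almost every $t$ all the right subtrees almost surely have height less than $F(t)$. This means that $\lambda_t$ charges every interval $(X_t-\eps,X_t)$. By the observation following Lemma \ref{strongmarkov}, the same holds for every $t>0$.

Finally, suppose that $\kappa$ comes from a pair through Proposition \ref{synthesis}, and take for $\F$ the Poisson measure constructed there. Use the last assertion of that proposition with $R=t$. The labels it gives to the right subtrees satisfy Lemma \ref{cox}(3), so our construction returns the original $X_t$ and $\lambda_t$.
\end{proof}

\section{A L\'evy--Khintchine formula for length processes}\label{LKsection}
\subsection{Time reversal}
Let $\hat X$ be a copy of $X$ and $\hat S$ its supremum process. We recall the following facts from \cite[\S\S1.1--1.2]{DLG02}. The process $\hat S-\hat X$ spends zero time at $0$, and it has a continuous local time there, given by
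\begin{equation}\label{localtime}
\ell_r=\lim_{\eps\downarrow0}\frac1\eps\,\leb\{r'\le r:\hat S_{r'}-\hat X_{r'}<\eps\}\qquad\text{in probability}.
\end{equation}
Let $\tau$ be the right-continuous inverse of $\ell$. The ladder height process $U_l=\hat S_{\tau_l}$, $l<\ell_\infty$, is a strictly increasing subordinator with drift $\beta$, killed at rate $\alpha$. Call \textbf{gaps} the non-empty intervals $(\hat S_{r-},\hat S_r]$. For each gap, record the size $\Delta$ of the jump of $\hat X$ and the length $z$ of the gap. Indexed by local time, these pairs form a Poisson point process with intensity $\pi(d\Delta)\mathbf 1_{(0,\Delta)}(z)\,dz$, stopped at $\ell_\infty$, where $\pi$ is the L\'evy measure of $X$. By regularity and the strong Markov property, $\hat S$ increases immediately after any stopping time at which $\hat S=\hat X$. In particular, no excursion of $\hat S-\hat X$ starts at a jump time.

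Let $\hat\eta$ be the image of $d\ell_r$ under $r\mapsto\hat S_r$, or equivalently the image of Lebesgue measure on $(0,\ell_\infty)$ under $U$. It is diffuse and gives no mass to the gaps.

For fixed $t$, the reversed path $\hat X_r=X_t-X_{(t-r)-}$, $r\le t$, has the law of $X$. The reflection $z\mapsto X_t-z$ exchanges $[I_t,X_t)$ with $(0,\hat S_t]$, and the non-empty intervals $[X_{u-},I_{u,t})$ with the gaps. Let $\eta_t$ be the reflection of $\hat\eta|_{(0,\hat S_t]}$. Its mass $\ell_t$ is, by definition, the height process $H_t$.

\begin{lemma}\label{eta}
The family $(\eta_t)_{t\in\D}$ is a homogeneous length process.
\end{lemma}
\begin{proof}
Fix $s<t$ and let $u_0=\sup\{u\le s:X_{u-}<I_{s,t}\}$, with $\sup\emptyset=0$. We compare the reversals at $s$ and at $t$, both indexed by the original time $u$. For $u<u_0$ we have $I_{u,s}=I_{u,t}$. By \eqref{localtime}, the two local time measures agree on $[0,u_0)$, and they are sent to the same levels, which are at most $I_{s,t}$. On $(u_0,s)$, the reversal at $t$ has constant supremum and accumulates no local time, while the local time of the reversal at $s$ is sent to levels at least $I_{s,t}$. On $(s,t)$, the local time of the reversal at $t$ is also sent to levels at least $I_{s,t}$, and it is the one that defines $\eta_{t-s}$ for the path $X^s$. All these measures are diffuse, so \eqref{consistent} holds and $\eta^s$ is the same functional of $X^s$ as $\eta$ is of $X$.
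\end{proof}

\subsection{Construction and classification}
Given a marked path, let $\lambda^\circ_t$ be the measure carried by the disjoint intervals $[X_{u-},I_{u,t})$, $u\le t$, such that
\begin{equation}\label{lifepart}
\lambda^\circ_t\big([X_{u-},X_{u-}+z)\big)=A_u(z),\qquad 0<z\le I_{u,t}-X_{u-}.
\end{equation}
Its mass is the sum in \eqref{main}. For a diffuse measure $\nu$, let $\mathsf P(\nu)$ be the law of $c\nu+\sum_jw_j\delta_{z_j}$, where the $(z_j,w_j)$ form a Poisson measure with intensity $\nu\otimes\Lambda$.

\begin{proposition}\label{LK}
\leavevmode
\begin{enumerate}
\item Let $\chi$ satisfy \textbf{Ch1} and \textbf{Ch2}. There is a homogeneous length process $\lambda=\lambda^\circ+\lambda^*$ such that, for each $t\in\D$, the law of $\lambda^*_t$ given the marked path is $\mathsf P(\eta_t)$. The law of $(X,\lambda)$ is determined by $\chi$.
\item Every homogeneous length process has this law for a unique $\chi$ satisfying \textbf{Ch1} and \textbf{Ch2}.
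\item If \textbf{Ch3} holds, then $\lambda$ is proper. Otherwise, for each $t>0$, almost surely $\lambda_t$ vanishes in a neighborhood of $X_t$.
\end{enumerate}
\end{proposition}
The process $K$ of \eqref{main} is defined as $K_t=\lambda^*_t(\R)$.

\begin{proof}
(1) Reverse time at $t$. Given $X$, the lives are independent, with laws depending only on the sizes of the jumps. The pairs $(A,z)$ attached to the gaps therefore have intensity $\Pi(dA)\mathbf 1_{(0,\Delta)}(z)\,dz$ per unit of local time. Such a gap receives the mass $A(z)$, so \textbf{Ch2} makes $\lambda^\circ_t$ finite. It is immediate from \eqref{lifepart} that $\lambda^\circ$ satisfies \eqref{consistent} and that its shift by $s$ is built from the shifted marked path.

To construct $\lambda^*$, fix $n$ and condition on the marked path. For each $s\in2^{-n}\mathbb Z_+$, sample independently an increment with law $\mathsf P(\eta^s_{2^{-n}})$. Then define $\lambda^*$ on $2^{-n}\mathbb Z_+$ recursively by \eqref{flow}. The family of laws $\mathsf P(\nu)$ is stable under restriction and under independent superposition. By Lemma \ref{eta}, the laws obtained for different $n$ are thus consistent, and $\lambda_t^*$ has conditional law $\mathsf P(\eta_t)$. Kolmogorov's extension theorem gives $(\lambda^*_t)_{t\in\D}$, and $\lambda^\circ+\lambda^*$ is homogeneous by construction.

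For any homogeneous length process, \eqref{flow} expresses the pair on $2^{-n}\mathbb Z_+$ through i.i.d.\ copies of $(X|_{[0,2^{-n}]},\lambda_{2^{-n}})$. Its law is therefore determined by the laws of $(X|_{[0,t]},\lambda_t)$ for $t\in\D$, and hence by $\chi$.

(2) Let $\lambda$ be homogeneous.

\emph{The lives.} At each jump time $u$ of $X$, define a life by
\[
A_u(z)=\lambda_u\big([X_{u-},X_{u-}+z)\big),\qquad 0<z\le X_u-X_{u-}.
\]
It is $\G_{u+}$-measurable. For $s<u$ it is also the life that the shifted pair $(X^s,\lambda^s)$ attaches to time $u-s$, because $I_{s,u}\le X_{u-}$. Take finitely many sets of lives on which $\Delta$ is bounded away from zero. By Lemma \ref{strongmarkov}, $X$ and the processes counting the lives in these sets form a multidimensional L\'evy process. By the L\'evy--It\^o decomposition, the $(u,A_u)$ form a Poisson measure with an intensity $\leb\otimes\Pi$, independent of the Gaussian part of $X$. This defines $\alpha$, $\beta$ and $\Pi$, and \textbf{Ch1} holds. By \eqref{consistent}, $\lambda_t$ agrees with $\lambda_t^\circ$ on the intervals $[X_{u-},I_{u,t})$. Let $\lambda_t^*$ be its restriction to the complement of these intervals.

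\emph{Regeneration in reversed time.} Extend the pair to negative times, with $X_0=0$, by gluing independent copies of its restriction to $[0,1]$ through \eqref{flow}. Reverse time at $0$. We obtain a marked path $\hat X$ on $[0,\infty)$ and a measure $\hat\lambda$ on $(0,\infty)$. For $t\in\D$, the restriction of $\hat\lambda$ to $(0,\hat S_t]$ and the marked path up to time $t$ are jointly distributed as the reflection of $\lambda_t$ and the marked path reversed at $t$. Let $\hat\G_r$ be generated by the marked path up to time $r$ and by $\hat\lambda|_{(0,\hat S_r]}$.

For $r\in\D$, reversal at time $-r$ gives a copy $(\hat X^r,\hat\lambda^r)$, marks included, which is independent of $\hat\G_r$. By \eqref{consistent},
\[
\hat\lambda(\hat X_r+\cdot\,)=\hat\lambda^r\quad\text{on }(\hat S_r-\hat X_r,\infty).
\]
Let $R$ be a stopping time of $(\hat\G_{r+})$ with $\hat X_R=\hat S_R$ on $\{R<\infty\}$, and let $R_n\downarrow R$ be its dyadic approximations. Then $\hat S_{R_n}-\hat X_{R_n}\to0$, so $\hat\lambda^{R_n}$ converges vaguely on $(0,\infty)$ to $\hat\lambda(\hat S_R+\cdot\,)$. Hence, on $\{R<\infty\}$, this measure and the marked path shifted by $R$ form a copy of the original system, independent of $\hat\G_{R+}$.

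Let $\hat\lambda^*$ be the restriction of $\hat\lambda$ to the complement of the gaps, and put
\[
\Gamma_l=\hat\lambda^*((0,U_l]),\qquad l<\ell_\infty .
\]
Consider also the point process of the excursions of $\hat S-\hat X$, each recorded with its final jump and with the lives of all its jumps. Taking $R=\tau_l$, we see that $\Gamma$ and this point process jointly have stationary independent increments in $l$. If $\alpha>0$, this holds until the first infinite excursion, and we continue both processes beyond it with independent copies. In particular $\Gamma$ is a subordinator. Let $c$ be its drift and $\Lambda$ its L\'evy measure.

\emph{Independence.} We claim that $\Gamma$ does not jump at the local time $l$ of an excursion. Let $(g,d)$ be the excursion interval. Since $g$ is not a jump time, $U_{l-}=\hat S_g$. The interval $(U_{l-},U_l]$ is a gap or is empty. The jump of $\Gamma$ at $l$ is thus $\hat\lambda^*(\{\hat S_g\})$, and the same is true for an infinite excursion. It is enough to show that $\hat S$ never stays at an atom of $\hat\lambda$ for a positive time.

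Let $z$ be the $k$-th atom of $\hat\lambda$ of size greater than $\eps$, and let $R=\inf\{r:\hat S_r\ge z\}$. The event $\{R\le r\}$ says that $\hat\lambda$ has at least $k$ such atoms in $(0,\hat S_r]$, so $R$ is a stopping time. At time $R$ we have $\hat X_R=\hat S_R\ge z$, and $\hat S$ increases immediately afterwards. This proves the claim.

Now $\Gamma$ and the processes counting the excursions in finitely many sets of finite intensity form a multidimensional subordinator, in which $\Gamma$ has no jump in common with the other coordinates. By the L\'evy--It\^o decomposition, $\Gamma$ is independent of the excursion process. The latter determines the marked path $\hat X$, because $\hat S-\hat X$ spends zero time at $0$ and $U_l$ is $\beta l$ plus the sum of the gaps up to local time $l$. So $\Gamma$ is independent of the marked path.

Since $U$ is strictly increasing and has no jump in common with $\Gamma$, the measure $\hat\lambda^*$ is the image under $U$ of $d\Gamma$ on $(0,\ell_\infty)$. Given the marked path, its law is therefore $\mathsf P(\hat\eta)$. Restricting to $(0,\hat S_t]$ and reflecting, we find that $\lambda_t^*$ has conditional law $\mathsf P(\eta_t)$. Moreover,
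\begin{equation}\label{spine}
\Sigma_l=\hat\lambda((0,U_l]),\qquad l<\ell_\infty,
\end{equation}
is the sum of $\Gamma_l$ and of the masses $A(z)$ of the gaps up to local time $l$. It is thus a subordinator with drift $c$ and L\'evy measure $M$, killed at rate $\alpha$. As it is finite, \textbf{Ch2} holds. By the uniqueness in (1), $(X,\lambda)$ has the law constructed there.

In that construction, $\lambda_t^*$ gives no mass to the intervals $[X_{u-},I_{u,t})$. The procedure above therefore returns the lives, and the pair $(c,\Lambda)$, from which the construction started. Hence $\chi$ is unique.

(3) Condition \textbf{Ch3} says that the subordinator \eqref{spine} is strictly increasing. In that case $\hat\lambda$ charges $(U_l,U_{l'}]$ whenever $l<l'<\ell_\infty$. Now $U_l\downarrow0$ as $l\downarrow0$. Also $U_l\uparrow\hat S_t$ as $l\uparrow\ell_t$, because a fixed $t>0$ almost surely lies in an excursion interval of $\hat S-\hat X$. After reflection, this shows that $\lambda$ is proper. If \textbf{Ch3} fails, then $\Sigma$ stays at $0$ for a positive time, and $\hat\lambda$ vanishes near $0$.
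\end{proof}

\section{Proofs of the main results}\label{proofsection}
\begin{proof}[Proof of Theorem \ref{mainthm}]
Given $\chi$, Proposition \ref{LK} provides a homogeneous and proper length process whose total mass is \eqref{main}. Proposition \ref{synthesis} then gives the first part.

Conversely, let $\kappa\ne0$ have the splitting property, and let $(X,\lambda)$ be given by Proposition \ref{analysis}. By Proposition \ref{LK}(2), this pair is associated with some $\chi$ satisfying \textbf{Ch1} and \textbf{Ch2}. Since $\lambda_t$ charges every interval $(X_t-\eps,X_t)$, Proposition \ref{LK}(3) shows that \textbf{Ch3} holds. The excursions of $h$ have intensity $\kappa$, so $\kappa=\kappa_\chi$. Finally, $\kappa_\chi$ determines the law of $(X,\lambda)$ by Proposition \ref{analysis}, and this law determines $\chi$ by Proposition \ref{LK}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{shape}]
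We use the notation of Section \ref{LKsection} for the path reversed at a dyadic time $t$.

(1) If three subtrees meet above a branch point, then, at a dyadic time in the first of them, the other two are right subtrees with the same height. Conversely, two right subtrees with the same height, less than $h_t$, give such a branch point. By Proposition \ref{synthesis}, the trees are thus binary if and only if each $\lambda_t$ almost surely charges every open subinterval of $[I_t,X_t)$. Since $\Sigma$ is strictly increasing, the support of $\hat\lambda$ contains the closed range of $U$. It remains to look inside the gaps, where $\hat\lambda$ is given by a life restricted to $(0,z]$. The pairs $(A,z)$ have intensity $\Pi(dA)\,dz$, and the claim follows.

(2) If $f$ codes a compact TOM tree, then $m_f(t,\cdot)$ decreases continuously from $f(t)$ to $0$. The heights of the right subtrees are then dense in $[0,f(t)]$, so $\lambda_t$ has no atoms. This forces $\Lambda=0$ and the continuity of the lives on $(-\infty,\Delta)$.

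For the converse, let $C$ be the Lipschitz constant and $h^\circ_t=\lambda^\circ_t(\R)$. Then $\lambda^\circ_t\le C\,\leb$, so $h^\circ\le C(X-I)$ and, by \eqref{consistent},
\[
-C(X_s-I_{s,t})\le h^\circ_t-h^\circ_s\le C(X_t-I_{s,t}),\qquad s\le t .
\]
Hence $h^\circ$ is c\`adl\`ag, has no negative jumps and tends to $0$ at the end of each excursion. The remaining term of \eqref{main} is $cH$. When $\int^\infty dq/\Psi(q)<\infty$, the process $H$ has a continuous version which vanishes on $\{X=I\}$ \cite[\S1.4]{DLG02}.

(3) By \eqref{runninginf}, for dyadic $s<t$ in the same excursion,
\[
\lambda_t\big([I_{s,t},X_t)\big)=h_t-\essinf_{[s,t]}h .
\]
If the contours are continuous, the right-hand side is continuous in $s$. Then $\Sigma$ has no jumps before $\ell_t$, so $M=0$. This means that $\Lambda=0$ and that almost every life vanishes, whence $h=cH$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{selfsimilar}]
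Let $(X,\lambda)$ be the pair attached to $\kappa$. The pair attached to a multiple $a\kappa$ is obtained by dividing levels by $a$. The pair attached to the image of $\kappa$ under $f\mapsto b^\gamma f(\cdot/b)$ is $(X_{\cdot/b},b^\gamma\lambda_{\cdot/b})$. If this image is $a(b)\kappa$, then $v(t/b)=a(b)v(t)$ for all $t$, so that $a(b)=b^{1/p}$ for some $p>0$. Self-similarity is therefore equivalent to the invariance in law of $(X,\lambda)$ when time, levels and lengths are multiplied by $b$, $b^{1/p}$ and $b^\gamma$ respectively.

In that case $X$ is stable with index $p\in(1,2]$. By \eqref{localtime}, the scaling multiplies local time by $b^{1-1/p}$. By the uniqueness in Proposition \ref{LK}, invariance then holds if and only if two conditions are met. First, the law of $B(z)=\Delta^{-p\gamma}A(\Delta z)$ given $\Delta$ can be chosen independent of $\Delta$. Second, $\Gamma$ is zero or strictly stable with index $\theta\le1$, which means linear when $\theta=1$.

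The contribution of the lives to \textbf{Ch2} is a multiple of
\[
\int_0^1dz\;\mathbb E\int_0^\infty\big(1\wedge\Delta^{p\gamma}B(z)\big)\,\Delta^{-p}\,d\Delta .
\]
If $\theta\ge1$, it is infinite unless $B=0$. If $\theta<1$, it is a multiple of $\int_0^1\mathbb E[B(z)^\theta]\,dz$. Finally, \textbf{Ch3} excludes exactly the case in which both $\Gamma$ and the lives vanish.
\end{proof}

\appendix
\section{Elementary facts about contours}\label{appendix}
\begin{lemma}\label{deterministic}
\leavevmode
\begin{enumerate}
\item Let $\phi\ge0$ be measurable on an interval, and let $\tilde\phi(t)=\lim_{\delta\downarrow0}\essinf_{[t,t+\delta]}\phi$. Then $\tilde\phi\le\phi$ almost everywhere, and $\tilde\phi(t)=\lim_{\delta\downarrow0}\essinf_{[t-\delta,t+\delta]}\phi$ for all but countably many $t$.
\item Let $f$ be a contour and $t<\zeta$. The set $O_t$ is open, and $m_f(t,\cdot)$ is constant on each of its components. If $f\in\C$, then $O_t$ has full measure in $(t,\zeta)$, the right subtrees belong to $\C$, and $f(t)$ is the supremum of their heights.
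\item Let $t'$ lie in the component $(g,d)$ of $O_t$, with subtree $f'$ and height $x$. The right subtrees of $f$ at time $t'$ are those of $f'$ at time $t'-g$, with heights increased by $x$, followed by the right subtrees of $f$ at time $t$ that come after $f'$, with their heights unchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For rational $q$, let $V_q$ be the union of the open intervals on which $\phi>q$ almost everywhere. Then $\phi>q$ almost everywhere on $V_q$. If $\tilde\phi(t)>q$, then $t$ either belongs to $V_q$ or is the left end of one of its countably many components. Both claims follow.

(2) If $m_f(u-\delta,u+\delta)>m_f(t,u)$, then $m_f(t,\cdot)$ is constant on $(u-\delta,u+\delta)$, and this interval lies in $O_t$. Now let $f\in\C$. For almost every $u>t$, part (1) gives
\[
\lim_{\delta\downarrow0}m_f(u-\delta,u+\delta)=f(u)>m_f(t,u),
\]
so that $u\in O_t$. The condition defining $\C$ passes to subintervals. Since $O_t$ is dense, the supremum of the heights is $\lim_{u\downarrow t}m_f(t,u)=f(t)$.

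(3) For $u\in(t',d)$, both the condition $u\in O_{t'}$ and the value $m_f(t',u)-x$ depend only on $f'$, and they are the corresponding ones for $f'$. Suppose that $d<\zeta$. Since $d\notin O_t$, for all small $\delta$ we have
\[
m_f(d-\delta,d+\delta)\le x\le m_f(t',d).
\]
Hence $d\notin O_{t'}$. For $u>d$ we also get $m_f(t',u)\le x=m_f(t,t')$, so that $m_f(t',u)=m_f(t,u)$. The sets $O_t$ and $O_{t'}$, and the corresponding heights, therefore agree on $(d,\zeta)$.
\end{proof}

\begin{thebibliography}{BLGLJ97}
\bibitem[Ald93]{Ald93} D.~Aldous, \emph{The continuum random tree III}, Ann. Probab. \textbf{21} (1993), 248--289.
\bibitem[Ber96]{Ber96} J.~Bertoin, \emph{L\'evy processes}, Cambridge Tracts in Mathematics, vol.~121, Cambridge University Press, 1996.
\bibitem[BLGLJ97]{BLGLJ97} J.~Bertoin, J.-F. Le~Gall, and Y.~Le~Jan, \emph{Spatial branching processes and subordination}, Canad. J. Math. \textbf{49} (1997), 24--54.
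\bibitem[CK14]{CK14} N.~Curien and I.~Kortchemski, \emph{Random stable looptrees}, Electron. J. Probab. \textbf{19} (2014), no.~108.
\bibitem[DLG02]{DLG02} T.~Duquesne and J.-F. Le~Gall, \emph{Random trees, L\'evy processes and spatial branching processes}, Ast\'erisque \textbf{281} (2002).
\bibitem[Duq08]{Duq08} T.~Duquesne, \emph{The coding of compact real trees by real valued functions}, arXiv:math/0604106.
\bibitem[DW26]{DW26} T.~Duquesne and M.~Winkel, \emph{Mass erasure on measured $\R$-trees, applications to L\'evy forests}, arXiv:2608.09856.
\bibitem[Lam10]{Lam10} A.~Lambert, \emph{The contour of splitting trees is a L\'evy process}, Ann. Probab. \textbf{38} (2010), 348--395.
\bibitem[LGLJ98]{LGLJ98} J.-F. Le~Gall and Y.~Le~Jan, \emph{Branching processes in L\'evy processes: the exploration process}, Ann. Probab. \textbf{26} (1998), 213--252.
\bibitem[LUB18]{LUB18} A.~Lambert and G.~Uribe~Bravo, \emph{Totally ordered measured trees and splitting trees with infinite variation}, Electron. J. Probab. \textbf{23} (2018); arXiv:1607.02114.
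\bibitem[Mec68]{Mec68} J.~Mecke, \emph{Eine charakteristische Eigenschaft der doppelt stochastischen Poissonschen Prozesse}, Z. Wahrsch. Verw. Gebiete \textbf{11} (1968), 74--81.
\bibitem[SS18]{SS18} E.~Schertzer and F.~Simatos, \emph{Height and contour processes of Crump--Mode--Jagers forests (I): general distribution and scaling limits in the case of short edges}, Electron. J. Probab. \textbf{23} (2018); arXiv:1506.03192.
\bibitem[SS19]{SS19} E.~Schertzer and F.~Simatos, \emph{Height and contour processes of Crump--Mode--Jagers forests (II): the Bellman--Harris universality class}, Electron. J. Probab. \textbf{24} (2019); arXiv:1807.09067.
\bibitem[SSS23]{SSS23} D.~S\'enizergues, S.~\"O. Stef\'ansson, and B.~Stufler, \emph{Decorated stable trees}, Electron. J. Probab. \textbf{28} (2023); arXiv:2205.02968.
\bibitem[Wei07]{Wei07} M.~Weill, \emph{Regenerative real trees}, Ann. Probab. \textbf{35} (2007), 2091--2121.
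\end{thebibliography}
\end{document}
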